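# A short proof of the Jury–Martin theorem on unbounded multipliers of complete Pick spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jury and Martin proved that a densely defined operator commuting with the multipliers of a complete Pick space is multiplication by a function $h$, and that $ah=b$ for some multipliers $a\ne0$ and $b$. We give a one-page proof using only the Cauchy–Schwarz inequality, the Schur product theorem and the definition of a reproducing kernel. The same construction proves their theorem on invariant subspaces of the domain of the adjoint. We also show that $a$ cannot always be chosen zero-free, which answers their question about the Smirnov class in the negative.

## 1. Introduction

Let $X$ be a nonempty set, and let $u=(u_i)_{i\in I}:X\to\ell^2(I)$ satisfy $\|u(x)\|<1$ for all $x$. Let $\mathcal H$ be the Hilbert function space with reproducing kernel

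$$k(x,y)=\frac1{1-\langle u(x),u(y)\rangle}.$$

These are the *complete Pick spaces* of [JM]. We do not assume that $\mathcal H$ is separable, that $u$ is injective, or that $k$ is normalized at a point.

A *multiplier* is a function $\varphi$ with $\varphi\mathcal H\subset\mathcal H$. A densely defined linear operator $T$ in $\mathcal H$ is *affiliated* to the multipliers if

$$\varphi f\in\operatorname{Dom}T\quad\text{and}\quad T(\varphi f)=\varphi\,Tf$$

for every multiplier $\varphi$ and every $f\in\operatorname{Dom}T$. It is not assumed to be closed or closable. The basic theorem of Jury and Martin [JM, Theorem 2.4] is the following.

**Theorem 1.** *If $T$ is affiliated, there is a function $h:X\to\mathbb C$ such that $Tf=hf$ for all $f\in\operatorname{Dom}T$. Moreover, for every $o\in X$ there are multipliers $a,b$ with $a(o)=1$ and $b=ah$.*

If $T\neq0$, choosing $o$ with $h(o)\ne0$ makes both $a$ and $b$ nonzero, as stated in [JM]. If $T=0$, then $h$ and $b$ are necessarily zero.

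### Previous proofs

For the Hardy space $H^2$, closability of affiliated operators goes back to Arveson [Ar]. The closed ones were described by Suárez and Sarason; see [Sa2].

The only proof of the general theorem that I know in the literature is that of [JM]. It combines a determinant argument with three theorems:

1. Every $f\in\mathcal H$ is the quotient of a multiplier by a cyclic multiplier [AHMR1], extending [ABK].
2. An operator algebra with a rationally strictly cyclic vector has the closability property [BDFP].
3. The vector-valued Beurling theorem of McCullough and Trent [MT], which is applied to the closure of the graph of $T$.

Known ideas shorten this route. Clouâtre, Hartz and Schillo [CHS] gave a short proof of (3). Once (1) is granted, one can even avoid (2) and (3) by the classical cross-multiplication argument, recalled for $H^2$ in [BDFP].

Both shortcuts still depend on (1), which holds the real difficulty. It has been proved by Leech's factorization theorem for complete Pick kernels [AHMR1], by estimates for the Sarason function [AHMR2], and by passing to the noncommutative Fock space [JM2].

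### What is new

Our proof uses none of (1)–(3), and no interpolation, realization or dilation theorem. It rests on two observations.

* The identity $Tf=hf$ can be checked one point at a time. So a denominator only has to be nonzero at one prescribed point. It need not be cyclic.
* For any function $w$, the space $\{f\in\mathcal H:wf\in\mathcal H\}$ is automatically complete in the graph norm. If $K$ is its kernel, then $K(\cdot,o)/k(\cdot,o)$ is a denominator for $w$.

One scalar lemma, applied first to functions in $\mathcal H$ and then to $h$, thus gives both halves of the theorem. Closability is never needed.

The positivity of $K/k$ used in the lemma is a known device for closed invariant subspaces. It underlies the fact that their extremal functions are multipliers [MT], and we prove it as in [AHMR2, Proposition 2.4] and [CHS, Lemma 2.2]. The new point is that this device replaces (1) as well as (3).

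Section 2 contains the whole proof of Theorem 1. The remaining sections are supplements. Section 3 derives the other principal theorem of [JM], on invariant subspaces, from the same formula. Section 4 shows that zero-free denominators need not exist, answering [JM, Question 1].

## 2. Proof of Theorem 1

We write $F\succeq0$ if $F$ is a positive semidefinite kernel on $X$. By the Schur product theorem, the pointwise product of two such kernels is again one.

We first recall the textbook multiplier criterion (see [PR]), with its proof. It holds for arbitrary kernels.

**Lemma 2.** *Let $\mathcal H_1,\mathcal H_2$ be Hilbert function spaces on $X$ with kernels $K_1,K_2$, and let $\varphi=(\varphi_j):X\to\ell^2(J)$. The following are equivalent.*

(i) $K_2(x,y)-\langle\varphi(x),\varphi(y)\rangle K_1(x,y)\succeq0$.

(ii) *For each finitely supported family $(f_j)$ in $\mathcal H_1$, the function $\sum\varphi_jf_j$ lies in $\mathcal H_2$, and $\|\sum\varphi_jf_j\|_{\mathcal H_2}^2\le\sum\|f_j\|_{\mathcal H_1}^2$.*

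*Proof.* Put $v_y=\big(\overline{\varphi_j(y)}K_1(\cdot,y)\big)_j\in\bigoplus_J\mathcal H_1$. Condition (i) says that $K_2(\cdot,y)\mapsto v_y$ extends to a linear contraction $\mathcal H_2\to\bigoplus_J\mathcal H_1$. Condition (ii) says that $(f_j)\mapsto\sum\varphi_jf_j$ extends to a contraction in the opposite direction. Since $\langle(f_j),v_y\rangle=\sum\varphi_j(y)f_j(y)$, if either contraction exists, its adjoint is the other. ∎

We have $k-1=\langle u(x),u(y)\rangle k\succeq0$. Taking $\mathcal H_1$ to be the constants and $\varphi=1$ therefore shows that $1\in\mathcal H$. We also have $k-\langle u(x),u(y)\rangle k=1\succeq0$. Hence each $u_i$ is a multiplier, and

$$\Big\|\sum u_if_i\Big\|^2\le\sum\|f_i\|^2 \tag{2.1}$$

for all finitely supported families $(f_i)$ in $\mathcal H$.

**Lemma 3.** *Let $w:X\to\mathbb C$ and $o\in X$. Suppose that some function in*

$$E=\{f\in\mathcal H: wf\in\mathcal H\}$$

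*is nonzero at $o$. Then there is a multiplier $a$ such that $a(o)=1$ and $aw$ is a multiplier.*

*Proof.* Give $E$ the norm $\|f\|_E^2=\|f\|^2+\|wf\|^2$. It is complete, because convergence in $\mathcal H$ implies pointwise convergence. Point evaluations are bounded, so $E$ has a reproducing kernel $K$. By hypothesis, $K(o,o)>0$.

Adding the inequalities (2.1) for $(f_i)$ and for $(wf_i)$ shows that (2.1) also holds in $E$. By Lemma 2,

$$L(x,y):=\frac{K(x,y)}{k(x,y)}=\big(1-\langle u(x),u(y)\rangle\big)K(x,y)\succeq0 .$$

Put $a=L(\cdot,o)$, so that $a(o)>0$. The Cauchy–Schwarz inequality for the positive form defined by $L$ says that

$$a(o)L(x,y)-a(x)\overline{a(y)}\succeq0 .$$

Multiplying by $k$ and using the Schur product theorem gives

$$a(o)K(x,y)-a(x)\overline{a(y)}\,k(x,y)\succeq0 .$$

By Lemma 2, applied to the single function $a/\sqrt{a(o)}$,

$$af\in E\quad\text{and}\quad\|af\|_E^2\le a(o)\|f\|^2\qquad(f\in\mathcal H). \tag{2.2}$$

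The inclusion $a\mathcal H\subset E$ means that $a$ and $aw$ are multipliers. Divide $a$ by $a(o)$. ∎

Lemma 3 applies at every point when $w\in\mathcal H$, since then $1\in E$.

**Proof of Theorem 1.** Fix $x\in X$. Since $\operatorname{Dom}T$ is dense and $1\in\mathcal H$, we can choose $g\in\operatorname{Dom}T$ with $g(x)=1$. Define $h(x)=(Tg)(x)$.

Let $f\in\operatorname{Dom}T$. By Lemma 3 there are multipliers $c,d$, both equal to $1$ at $x$, such that $cf$ and $dg$ are multipliers. Then $cdg$ and $cdf$ are multipliers, so

$$cdg\cdot Tf=T(cdfg)=cdf\cdot Tg .$$

Evaluating at $x$ gives $(Tf)(x)=f(x)h(x)$. Thus $Tf=hf$ for all $f\in\operatorname{Dom}T$.

In particular, $\{f\in\mathcal H:hf\in\mathcal H\}$ contains $\operatorname{Dom}T$, and so contains a function that is nonzero at $o$. Apply Lemma 3 to $w=h$ and put $b=ah$. ∎

## 3. The invariant subspace theorem

In this section $T$ is closed and affiliated, and $h$ is given by Theorem 1. We write $M_\varphi$ for the bounded operator of multiplication by a multiplier $\varphi$, and $k_x=k(\cdot,x)$.

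The proof of the invariant subspace theorem in [JM] uses an approximate unit lemma of Aleman, Hartz, McCarthy and Richter, quoted as [JM, Lemma 7.1]. Our formula for the denominator gives the required approximate unit directly, on rescaling the graph norm.

**Lemma 4.** *There are multipliers $a_t$, $t>0$, such that $\|M_{a_t}\|\le1$, $a_t\mathcal H\subset\operatorname{Dom}T$, and $M_{a_t}^*\to I$ strongly as $t\to0$.*

*Proof.* Let $E_t$ be $\operatorname{Dom}T$ with the complete norm $\|f\|_t^2=\|f\|^2+t^2\|Tf\|^2$, and let $K^t$ be its kernel. Fix $o\in X$ and put $a_t=K^t_o/k_o$. Since $\|\cdot\|_t\ge\|\cdot\|$, comparing the norms of evaluation at $o$ gives

$$0<\|K^t_o\|_t^2=K^t(o,o)\le k(o,o).$$

So $0<a_t(o)\le1$.

Inequality (2.1) holds in $E_t$, and hence the proof of (2.2) applies unchanged to $E_t$. It gives $a_t\mathcal H\subset\operatorname{Dom}T$ and $\|M_{a_t}\|\le1$.

For $f\in\operatorname{Dom}T$, the two reproducing properties give

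$$|\langle f,k_o-K^t_o\rangle|=t^2|\langle Tf,TK^t_o\rangle|\le t\,\|Tf\|\,\|k_o\|.$$

The family $K^t_o$ is bounded in $\mathcal H$ and $\operatorname{Dom}T$ is dense, so $K^t_o\to k_o$ weakly. Hence $a_t\to1$ pointwise, and $M_{a_t}^*k_x=\overline{a_t(x)}k_x\to k_x$ for every $x$. Strong convergence follows, since the operators are contractions and the $k_x$ span a dense subspace. ∎

Give $\operatorname{Dom}T^*$ its graph norm. Taking adjoints in the definition of affiliation shows that every $M_\varphi^*$ preserves $\operatorname{Dom}T^*$ and commutes there with $T^*$. Call a subspace *$*$-invariant* if it is invariant under all $M_\varphi^*$.

**Theorem 5.**

(a) *The closed $*$-invariant subspaces of $\operatorname{Dom}T^*$ are exactly the intersections of $\operatorname{Dom}T^*$ with closed $*$-invariant subspaces of $\mathcal H$. More precisely, if $\mathcal J$ is such a subspace and $\mathcal K$ is its closure in $\mathcal H$, then $\mathcal J=\mathcal K\cap\operatorname{Dom}T^*$.*

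(b) $\operatorname{Dom}T=\{f\in\mathcal H:hf\in\mathcal H\}$.

Part (a) is [JM, Theorem 6.3]. As there, the use of $M_a^*$ in the proof follows Sarason [Sa1]. Part (b) shows that $T$ has no proper closed affiliated extension or restriction. This is [JM, Theorem 6.7] without its hypothesis that nonzero multipliers are injective.

*Proof.* (a) Such intersections are clearly closed and $*$-invariant. Conversely, let $\mathcal J$ and $\mathcal K$ be as stated. Then $\mathcal K$ is $*$-invariant by continuity, and $\mathcal J\subset\mathcal K\cap\operatorname{Dom}T^*$.

Since $a_t\mathcal H\subset\operatorname{Dom}T$, the function $b_t=a_th$ is a multiplier. Moreover,

$$\langle Tg,M_{a_t}^*f\rangle=\langle g,M_{b_t}^*f\rangle\qquad(g\in\operatorname{Dom}T,\ f\in\mathcal H).$$

So $M_{a_t}^*$ is bounded from $\mathcal H$ into $\operatorname{Dom}T^*$. It maps $\mathcal J$ into $\mathcal J$, and therefore maps $\mathcal K$ into $\mathcal J$.

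If $f\in\mathcal K\cap\operatorname{Dom}T^*$, then $M_{a_t}^*f\to f$ and $T^*M_{a_t}^*f=M_{a_t}^*T^*f\to T^*f$. Hence $f\in\mathcal J$.

(b) Suppose that $f,hf\in\mathcal H$. The pairs $(a_tf,a_thf)$ lie in the graph of $T$ and converge weakly to $(f,hf)$. The graph is weakly closed, so $f\in\operatorname{Dom}T$. The reverse inclusion follows from Theorem 1. ∎

Applying (a) to the graph-norm closure shows that a $*$-invariant subspace of $\operatorname{Dom}T^*$ is a core for $T^*$ if and only if it is dense in $\mathcal H$. This is the remaining assertion of [JM, Theorem 6.3].

## 4. The denominator cannot always be zero-free

Question 1 of [JM] asks whether every densely defined multiplier $h$ of a complete Pick space lies in the Smirnov class. This means that $h=b/a$ for multipliers $a,b$ with $a\mathcal H$ dense. Such an $a$ has no zeros, so the following example gives a negative answer.

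For $n\ge1$ put

$$z_n=1-2^{-n},\qquad \varepsilon_n=e^{-4^n},\qquad p_n=(z_n,\varepsilon_n),\qquad q_n=(z_n,0).$$

Then $1-z_n^2\ge2^{-n}$ and $\varepsilon_n^2\le2^{-n-1}$. Therefore, with $\mathbb D$ the open unit disc,

$$X=(\mathbb D\times\{0\})\cup\{p_n:n\ge1\}$$

lies in the open unit ball of $\mathbb C^2$. Let $u$ be the inclusion map, with coordinates $(z,\zeta)$, and let $\mathcal H$ be the corresponding complete Pick space.

**Theorem 6.** *Let $h$ be the indicator function of $\{p_n:n\geq1\}$. Multiplication by $h$ is densely defined in $\mathcal H$. However, if $a$ and $ah$ are multipliers, then $a$ has a zero in $\mathbb D\times\{0\}$.*

*Proof. Density.* If $B$ is a Blaschke product, then $B(z)$ is a contractive multiplier of $\mathcal H$. This follows from Lemma 2, because

$$\big(1-B(z)\overline{B(z')}\big)k=\frac{1-B(z)\overline{B(z')}}{1-z\overline{z'}}\cdot\big(1+\zeta\overline{\zeta'}\,k\big)\succeq0 .$$

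Here the first factor is positive semidefinite since $B$ is a contractive multiplier of $H^2$.

The indicator function of a single point $p_n$ is a constant times $\zeta$ times the Blaschke product with zeros $z_m$, $m\ne n$. It is therefore a multiplier. Now put

$$B_N(z)=\prod_{n>N}\frac{z_n-z}{1-z_nz}.$$

The function $hB_N$ is supported on $\{p_1,\dots,p_N\}$, so it is a multiplier. Thus $B_N\mathcal H$ lies in the domain of multiplication by $h$.

For $f\in\mathcal H$, the sequence $B_Nf$ is bounded and tends to $f$ pointwise, hence weakly. The domain is therefore a weakly dense subspace, and so it is dense.

*Zeros.* Let $a$ and $ah$ be multipliers. Multipliers are bounded functions, so after scaling we may assume $|a|\le1$. The function $g=a-ah\in\mathcal H$ satisfies $g(p_n)=0$ and $g(q_n)=a(q_n)$. Since $k(p_n,q_n)=k(q_n,q_n)$,

$$\|k_{p_n}-k_{q_n}\|^2=\frac1{1-z_n^2-\varepsilon_n^2}-\frac1{1-z_n^2}\le4^{n+1}\varepsilon_n^2 .$$

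Consequently

$$|a(q_n)|=|g(q_n)-g(p_n)|\le2^{n+1}e^{-4^n}\|g\|. \tag{4.1}$$

The function $a(\cdot,0)$ is holomorphic on $\mathbb D$, being a locally uniform limit of linear combinations of kernel functions. If it had no zeros, $-\log|a(\cdot,0)|$ would be a nonnegative harmonic function. Harnack's inequality would then give

$$-\log|a(q_n)|\le\frac{1+z_n}{1-z_n}\big(-\log|a(0,0)|\big)=O(2^n).$$

This contradicts (4.1) for large $n$. ∎

The example settles the question for complete Pick spaces in general, as it was posed. It does not decide the special case of the Drury–Arveson space on the whole ball.

## References

[ABK] D. Alpay, V. Bolotnikov, H. T. Kaptanoğlu, *The Schur algorithm and reproducing kernel Hilbert spaces in the ball*, Linear Algebra Appl. 342 (2002).

[AHMR1] A. Aleman, M. Hartz, J. E. McCarthy, S. Richter, *The Smirnov class for spaces with the complete Pick property*, J. London Math. Soc. 96 (2017); arXiv:1701.07476.

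[AHMR2] A. Aleman, M. Hartz, J. E. McCarthy, S. Richter, *Factorizations induced by complete Nevanlinna–Pick factors*, Adv. Math. 335 (2018); arXiv:1708.05593.

[Ar] W. Arveson, *A density theorem for operator algebras*, Duke Math. J. 34 (1967).

[BDFP] H. Bercovici, R. G. Douglas, C. Foias, C. Pearcy, *Confluent operator algebras and the closability property*, J. Funct. Anal. 258 (2010); arXiv:0908.0729.

[CHS] R. Clouâtre, M. Hartz, D. Schillo, *A Beurling–Lax–Halmos theorem for spaces with a complete Nevanlinna–Pick factor*, Proc. Amer. Math. Soc. 148 (2020); arXiv:1905.05804.

[JM] M. T. Jury, R. T. W. Martin, *Unbounded multipliers of complete Pick spaces*, arXiv:2108.04383 (2021). Statement numbers refer to this version.

[JM2] M. T. Jury, R. T. W. Martin, *The Smirnov classes for the Fock space and complete Pick spaces*, Indiana Univ. Math. J. 70 (2021).

[MT] S. McCullough, T. T. Trent, *Invariant subspaces and Nevanlinna–Pick kernels*, J. Funct. Anal. 178 (2000).

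[PR] V. I. Paulsen, M. Raghupathi, *An Introduction to the Theory of Reproducing Kernel Hilbert Spaces*, Cambridge University Press, 2016.

[Sa1] D. Sarason, *Doubly shift-invariant spaces in $H^2$*, J. Operator Theory 16 (1986).

[Sa2] D. Sarason, *Unbounded Toeplitz operators*, Integral Equations Operator Theory 61 (2008).
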